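# Regulators of Reducible Hypergeometric Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We answer Golyshev's question on reducible hypergeometric equations in every order and for all rational parameters. The solutions form an eigenspace of a relative cohomology group, and the extension classes are regulators of explicit higher Chow cycles, given by hypergeometric functions. Combined with the Hodge conjecture for CM abelian varieties, the construction also proves Beilinson's Hodge conjecture for the normal functions of hypergeometric fibrations, apart from singular normal functions in two weights.

## 1. Introduction

For $a,b\in\mathbb C^p$ let $V(a,b)$ be the local system on $S=\mathbb P^1\setminus\{0,1,\infty\}$ of solutions of
$$P_{a,b}=\prod_{j=1}^p(\theta-b_j)-z\prod_{i=1}^p(\theta-a_i),\qquad \theta=z\frac d{dz}.$$
It is reducible exactly when some $a_i-b_j$ is an integer. Asakura and Otsubo [AO] expressed the $K_1$-regulators of certain families of surfaces by ${}_3F_2$, and related this to the following question of Golyshev.

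**Question.** Suppose that $V(a,b)$ is reducible.

1. Does it underlie a variation of mixed Hodge structure of geometric origin?
2. Do its extension data come from Beilinson's regulator on motivic cohomology?
3. Is this regulator given by solutions of the hypergeometric equation?

They answered it for $p=3$, $a_1=a_2=-1$, $b_3=0$, and left the general case open. By the monodromy theorem, (1) requires rational parameters. We show that all three answers are affirmative for all $a,b\in\mathbb Q^p$.

For (1), we show that $V(a,b)$ is an eigenspace of the cohomology of a toric model of Euler's variety, with part of the boundary removed, taken relative to the remaining part (Theorem 4.1). No restriction is placed on the number or multiplicity of the resonances. The proof deforms all $2p$ parameters, so that it suffices to compare two lattices in codimension one.

In (2) we take "extension data" to mean the non-split extensions between irreducible constituents. Each is the regulator of a unit, or of an explicit class in $CH^r(X\times C^{r-m},m)$ (Theorems 5.1, 5.2). Here $C$ is a Fermat curve, $X$ is a smooth projective family over $S$, and $m$ is the net multiplicity of the resonance. For (3), we compute the periods of this regulator exactly.

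We then prove a converse: the admissible normal functions of a hypergeometric fibration, on every Kummer cover of $S$, come from higher Chow cycles (Theorem 6.1). Those without singularities on $\mathbb G_m$ form a group of finite rank over the whole Kummer tower (Proposition 6.3). Theorem 6.1 uses the Hodge conjecture for CM abelian varieties, proved in the recent preprint [O]. Nothing else in the paper depends on [O]. We do not treat normal functions of $K_1$ or $K_2$ type with singularities on $\mathbb G_m$, and we prove nothing about $L$-values.

The closest earlier work is as follows.

- The irreducible case rests on Levelt's theorem and Euler's integral ([BH], [Ka], [KV]).
- Reichelt [R] put mixed Hodge structures on many resonant GKZ systems. Steiner [St] showed that every normal GKZ system is the Fourier transform of a mixture of $*$- and $!$-direct images. Theorem 4.1 is an analogue of his result, with a different proof.
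- For $m=r$ our cycles are essentially Asakura's higher Ross symbols [A]. Symbols on products of curves were used for Beilinson's Hodge conjecture in [AK].
- The description of normal functions by relative cohomology is from [GKS] and [Ke, §5]. For hypergeometric variations, Beilinson's Hodge conjecture appears as a hypothesis in [GK] and [Ke], where it is verified in examples.

### Notations

We put $e(x)=\exp(2\pi ix)$. A *Kummer sheaf* is a local system spanned by $z^q$, $q\in\mathbb Q$. The pair $(a,b)$ is *disjoint* if no $a_i-b_j$ is an integer. VMHS means admissible graded-polarizable variation of mixed Hodge structure, possibly with coefficients in a number field. Motivic cohomology has rational coefficients unless others are indicated.

For a polarizable variation $\mathbb V$ of negative weight on a curve $S'$ with $H^0(S',\mathbb V)=0$, the topological invariant gives an isomorphism
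$$\mathrm{NF}(S',\mathbb V):=\mathrm{Ext}^1_{\rm VMHS}(\mathbb Q,\mathbb V)\ \xrightarrow{\sim}\ \mathrm{Hom}_{\rm MHS}(\mathbb Q,H^1(S',\mathbb V)).\tag{1.1}$$
It sends the regulator of a higher Chow cycle to the Leray component of its cycle class (see [Ke, §2]).

## 2. Levelt Lattices

### 2.1. Monodromy

Let $g,h\in\pi_1(S)$ be a small and a large positive loop around $0$, so that $g^{-1}h$ is a loop around $1$. On $V(a,b)$ they have characteristic polynomials
$$B=\prod_j(T-e(b_j)),\qquad A=\prod_i(T-e(a_i)),$$
and $h-g$ has rank at most one [BH, §3].

Let $A,B$ be monic of degree $p$ over a ring $k$, with invertible constant terms. *Levelt's representation* is
$$L=k[T]/(B),\qquad gf=Tf,\qquad hf=Tf-\lambda(f)A,$$
where $\lambda(f)$ is the coefficient of $T^{p-1}$ in the representative of degree $<p$. The pairing $\lambda(ff')$ on $L$ is perfect. Suppose that $k$ is a field and $A,B$ are coprime. Then $L$ is absolutely irreducible, and it is the only representation with these characteristic polynomials and $\operatorname{rank}(h-g)=1$ [BH, Theorem 3.5].

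On $U=(\mathbb P^1\setminus\{0,1,\infty\})^p$ let $\mathcal L(a,b)$ be the local system spanned by
$$\Phi=\prod_i x_i^{b_i}(1-x_i)^{a_i-b_i},$$
and put $z=x_1\cdots x_p$. For disjoint $(a,b)$, Euler's integral gives an isomorphism on $S$ (cf. [Ka, Theorem 5.3.1])
$$R^{p-1}z_!\,\mathcal L(a,b)\cong V(a,b).\tag{2.1}$$

### 2.2. Lattices

Fix $a,b\in\mathbb Q^p$. Let $\Lambda=\mathbb C[[\epsilon_1,\dots,\epsilon_p,\eta_1,\dots,\eta_p]]$, with maximal ideal $\mathfrak m$ and fraction field $F$. Put $\tilde a=a+\epsilon$ and $\tilde b=b+\eta$. Let $L$ be Levelt's representation over $\Lambda$ for these parameters, and let $L'=AL$.

We call $(i,j)$ *resonant* if $a_i-b_j\in\mathbb Z$, and then put $\delta_{ij}=\epsilon_i-\eta_j$.

**Lemma 2.1.** *Let $\mathfrak p\subset\Lambda$ be a prime of height one. Every $\pi_1(S)$-stable $\Lambda_{\mathfrak p}$-lattice in $L\otimes F$ is a scalar multiple of $L_{\mathfrak p}$ or of $L'_{\mathfrak p}$. These two are equal unless $\mathfrak p=(\delta)$ with $\delta=\delta_{ij}$ for a resonant pair.*

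*In that case $L_{\mathfrak p}/L'_{\mathfrak p}$ has length one, and $g=h$ on it. If moreover $p\ge2$, then $L_{\mathfrak p}/\delta$ has no nonzero subrepresentation on which $g=h$, and $L'_{\mathfrak p}/\delta$ has no nonzero quotient on which $g=h$.*

*Proof.* Scale a stable lattice $M$ so that $\lambda(M)=\Lambda_{\mathfrak p}$. Then $\lambda(T^nM)\subset\Lambda_{\mathfrak p}$ for all $n$, so $M\subset L_{\mathfrak p}$. Also $A\in(g-h)M$, so $M\supset L'_{\mathfrak p}$. The length of $L_{\mathfrak p}/L'_{\mathfrak p}$ is the valuation of the resultant $\prod_{i,j}(e(\tilde a_i)-e(\tilde b_j))$. It is $1$ at the primes $(\delta_{ij})$ and $0$ at the others. Since $(g-h)L\subset L'$, we have $g=h$ on $L/L'$.

Let $p\ge2$. Modulo $\delta$, the polynomials $A$ and $B$ have only one common root, so $A\neq0$ in $L_{\mathfrak p}/\delta$. Hence $\lambda$ vanishes on a subrepresentation where $g=h$, and this subrepresentation is zero because the pairing is perfect. For the same reason $\lambda(L'_{\mathfrak p})=\Lambda_{\mathfrak p}$. A quotient of $L'_{\mathfrak p}$ on which $g=h$ therefore kills the generator $A$. ∎

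Let $p\geq2$. A stable free $\Lambda$-lattice $M\subset L\otimes F$ is *of the second kind at $(i,j)$* if its localization at $(\delta_{ij})$ is a multiple of that of $L'$. Otherwise it is of the first kind.

**Lemma 2.2.** *Two stable free lattices which are of the same kind at every resonant pair are isomorphic.*

*Proof.* By Lemma 2.1 they are proportional at every prime of height one, and they are equal at almost all of them. Since $\Lambda$ is factorial, we may rescale one so that they are equal at all of them. A free module is the intersection of these localizations. ∎

### 2.3. The lattice of solutions

The monodromy of $P_{\tilde a,\tilde b}$ is holomorphic in the parameters. It defines a free $\Lambda$-local system $\tilde V$ with $\tilde V/\mathfrak m=V(a,b)$. By Levelt's theorem, $\tilde V$ is a lattice in $L\otimes F$.

**Proposition 2.3.** *Let $p\ge2$. At a resonant pair $(i,j)$, the lattice $\tilde V$ is of the second kind if and only if $a_i\ge b_j$.*

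*Proof.* Work over the residue field of $\delta_{ij}$. A series $\sum c(s)z^s$ is a solution if
$$c(s+1)\prod_l(s+1-\tilde b_l)=c(s)\prod_l(s-\tilde a_l).$$
If $a_i\ge b_j$, the series starting at $s=\tilde b_j$ terminates at $s=\tilde a_i$. It spans a subrepresentation on which $g=h$, so $\tilde V$ is of the second kind.

If $a_i<b_j$, the same argument applies to the adjoint operator $\pm P_{-\tilde a-1,-\tilde b}$. Thus $\tilde V/\delta_{ij}$ has a nonzero quotient on which $g=h$, and $\tilde V$ is of the first kind. ∎

The representations $V(a,b)$ and $L/\mathfrak m$ have the same character. The subrepresentation $A\cdot(L/\mathfrak m)$ is Levelt's representation for $A/d$, $B/d$, where $d=\gcd(A,B)$, and $g=h$ on the quotient. We recover the following well-known fact.

**Lemma 2.4.** *Cancel pairs $a_i\equiv b_j \pmod{\mathbb Z}$ until a disjoint pair $(a',b')$ remains. The constituents of $V(a,b)$ are $V(a',b')$, if it is nonzero, and one Kummer sheaf $z^{b_j}$ for each cancelled pair.*

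## 3. Hypergeometric Fibrations

### 3.1. Definition

Fix integers $r\ge1$ and $N\geq2$. Let $C$ be the projective Fermat curve $u^N+v^N=1$, and $C^\circ$ the affine part where $uv\ne0$. Put
$$Y=(C^\circ)^r,\qquad x_i=u_i^N,\qquad z=x_1\cdots x_r.$$
Then $Y\to U$ is a Galois covering with group $G=\mu_N^{2r}$.

The direct image of $\mathbb C$ is the sum of the $\mathcal L(a,b)$ with $a,b\in(\frac1N\mathbb Z/\mathbb Z)^r$. We write $\psi=(a,b)$ for the character of $G$ on this summand. It is the character of the function $\Phi^{-1}$ on $Y$. A superscript $\psi$ denotes an eigenspace, with coefficients in $E=\mathbb Q(\mu_N)$ or in $\mathbb C$. Let $\mathbf e\in\mathbb Q[G]$ be the sum of the idempotents of the disjoint characters.

Choose a smooth projective fan $\Sigma$ in $\mathbb R^r$ which refines the decomposition by the coordinate hyperplanes and by $\sum n_i=0$. Let $\bar U$ be its toric variety in the coordinates $x_i$. Then $z$ extends to a morphism $\bar U\to\mathbb P^1$.

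Let $\bar Y$ be the normalization of $\bar U$ in $Y$. It is the fibre product over $(\mathbb P^1)^r$ of $C^r$ and the toric variety of $\Sigma$ in the coordinates $u_i$. Since $u:C\to\mathbb P^1$ is étale over $0$ and $\infty$, the variety $\bar Y$ is smooth and its boundary has normal crossings. Let $\bar X$ and $X$ be the parts of $\bar Y$ over $\mathbb G_m$ and over $S$. We call $z:X\to S$ the *hypergeometric fibration*.

The strata of $\bar X$ are as follows. Take a cone in the hyperplane $\sum n_i=0$, and let $K$ be the set of nonzero coordinates of an interior point. The corresponding strata are disjoint unions of products
$$O\times\prod_{k\notin K}C_k.\tag{3.1}$$
Here $O$ is a quotient torus of $\mathbb G_m^K$, and $C_k$ is $C^\circ$ or a point with $v=0$. If $K\neq\emptyset$, then $\prod_{i\in K}u_i$ is a primitive character of $O$.

Hence $z$ is smooth on every stratum except the points $v_1=\dots=v_r=0$, where $z=1$. So $X\to S$ is smooth and projective, with relative normal crossing boundary. The same holds for $\bar U$ over $S$.

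### 3.2. Basic properties

**Proposition 3.1.** *Let $W$ be smooth, and let $H$ denote motivic or Betti cohomology. Restriction gives an isomorphism*
$$\mathbf eH(\bar X\times W)\cong\mathbf eH(Y\times W).$$
*The same holds over $S$ and on each fibre over $S$.*

*Proof.* We use the localization sequences. It suffices to find, for each boundary stratum, a subgroup of $G$ which acts trivially on its cohomology and on which every disjoint character is nontrivial.

If the stratum lies in $v_i=0$, take the group $\mu_N$ acting on $v_i$. It fixes the stratum pointwise and multiplies $\Phi$ by $\zeta^{N(a_i-b_i)}$.

Otherwise $u_j=0$ and $u_i=\infty$ on the stratum for some $i,j$. Take the transformations
$$(u_j,v_j)\mapsto(\zeta u_j,v_j),\qquad (u_i,v_i)\mapsto(\zeta^{-1}u_i,\zeta^{-1}v_i).$$
They multiply $\Phi$ by $\zeta^{N(b_j-a_i)}$. On (3.1) they act as translations by torsion points of the subtorus $\ker\prod_{l\in K}u_l$, which is a direct factor of $O$. The cohomology of a torus times a smooth variety is generated, over that of the variety, by the classes of characters. Torsion translations fix these classes rationally. ∎

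Let $j:S\hookrightarrow\mathbb G_m$ be the inclusion.

**Proposition 3.2.** *Let $\psi=(a,b)$ be disjoint.*

1. *The $\psi$-part of $H^k(X_z)$ vanishes for $k\ne r-1$. For $k=r-1$ it forms the local system $V(a,b)$.*
2. *The group $J_\psi:=H^*(Y)^\psi$ has rank one and lies in degree $r$. The Leray spectral sequence identifies it with $H^1(\mathbb G_m,j_*V(a,b))\subset H^1(S,V(a,b))$.*

*Proof.* Since $Y_z$ is affine, Proposition 3.1 gives the vanishing for $k>r-1$. Poincaré duality gives it for $k<r-1$, and also gives $H_c(Y_z)^\psi=H(X_z)^\psi$. Now (1) follows from (2.1).

A nontrivial local system of rank one on $\mathbb P^1\setminus\{0,1,\infty\}$ has only $H^1$, of rank one. The Künneth formula gives the first assertion of (2).

By the decomposition theorem for $\bar X\to\mathbb G_m$, the $\psi$-part of the direct image is the sum of $j_*V(a,b)[1-r]$ and a complex supported at $1$. The sheaf $j_*V(a,b)$ has Euler characteristic $-1$ and has no $H^0$ or $H^2$. It therefore accounts for all of $H^*(\bar X)^\psi=J_\psi$. ∎

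## 4. Geometric Origin

### 4.1. Setting

Let $a,b\in\mathbb Q^p$ be arbitrary. Take $r=p$, let $N$ be a common denominator, and let $\psi$ be the class of $(a,b)$. For integers $k_i,l_i$ put
$$f=\prod_ix_i^{l_i}(1-x_i)^{k_i-l_i}.$$

Over $S$, the boundary of $\bar U$ consists of the divisors $D_{ii}=\{x_i=1\}$ and the toric divisors of the rays $n$ with $\sum n_i=0$. The orders of $f$ along them are, respectively,
$$k_i-l_i\qquad\text{and}\qquad\sum_{n_j>0}n_jl_j+\sum_{n_i<0}n_ik_i.\tag{4.1}$$
For $i\ne j$, the ray with $n_j=1$, $n_i=-1$ and no other nonzero coordinate belongs to $\Sigma$. We call its divisor $D_{ij}$.

Choose $k,l$ so that all orders (4.1) are nonzero and
$$k_i>l_j\iff a_i\ge b_j\qquad\text{for all }i,j.\tag{4.2}$$
For instance, take a multiple of a general rational point near $(a+\varepsilon,b)$, with $\varepsilon>0$ small. Let $D_0$ and $D_\infty$ be the reduced divisors of zeros and poles of $f$, on $\bar U$ or on $X$.

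### 4.2. Theorem on geometric origin

**Theorem 4.1.** *For all $a,b\in\mathbb Q^p$ there is an isomorphism of local systems on $S$*
$$V(a,b)\cong H^{p-1}(X_z\setminus D_0,\ D_\infty\setminus D_0;\ \mathbb C)^\psi,$$
*and the $\psi$-part vanishes in all other degrees. In particular, $V(a,b)$ underlies a VMHS of geometric origin with coefficients in $E$.*

For $p=1$ both sides are $\mathcal L(a,b)$. We assume $p\ge2$ in the proof.

### 4.3. Proof of Theorem 4.1: Part 1

**Lemma 4.2.** *Let $\bar W$ be smooth and projective of dimension $n\geq1$. Let $f$ be a rational function whose zero and pole divisors $D_0,D_\infty$ together have normal crossings, and suppose that $W=\bar W\setminus(D_0\cup D_\infty)$ is affine. For every complex local system $\mathcal L$ on $W$,*
$$H^k(\bar W\setminus D_0,\ D_\infty\setminus D_0;\ \mathcal L)=0\qquad(k\ne n).$$

The group is the cohomology of the extension of $\mathcal L$ by $*$ along $D_0$ and by $!$ along $D_\infty$. The order of the two extensions is immaterial.

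*Proof.* Put $W_c=\{|f|>c\}$. Near a point of $D_\infty$ we may take $f$ to be a monomial with some negative exponent. The intersection of $W_c$ with a small polydisc is then a compact torus times a nonempty convex set. Its inclusion in the intersection of $W$ with the polydisc is a homotopy equivalence. Near a point outside $D_\infty$, the set $W_c$ is empty for large $c$.

Comparing stalks on the compact space $\bar W$, we see that our group is
$$\varinjlim_cH^k(W,W_c;\mathcal L)=\varinjlim_cH^k(\mathbb C^\times,\{|w|>c\};Rf_*\mathcal L).$$

By Artin's vanishing theorem, $R^qf_*\mathcal L$ is zero for $q>n$ and has finite support for $q=n$. For large $c$, the space $\mathbb C^\times$ retracts onto the union of a neighbourhood of $\infty$ and a graph through the singular points. Hence a constructible sheaf has no relative cohomology in degrees $\ge2$. If it has finite support, it has none in degree $1$ either.

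This proves the vanishing for $k>n$. Verdier duality exchanges $D_0$ and $D_\infty$, so the result for $1/f$ gives the vanishing for $k<n$. ∎

Let $\tilde{\mathcal L}=\mathcal L(\tilde a,\tilde b)$, a free $\Lambda$-local system of rank one. The complex
$$R\Gamma(\bar U_z\setminus D_0,\ D_\infty\setminus D_0;\ \tilde{\mathcal L})$$
is perfect and commutes with change of coefficients. By Lemma 4.2, its reduction modulo $\mathfrak m$ is concentrated in degree $p-1$. It is therefore a free $\Lambda$-module in that degree.

We obtain a free $\Lambda$-local system $M$ on $S$. Since $X/G$ is the part of $\bar U$ over $S$, the reduction $M/\mathfrak m$ is the right-hand side of Theorem 4.1. It remains to show that $M\cong\tilde V$.

### 4.4. Proof of Theorem 4.1: Part 2

The monodromies of $\tilde{\mathcal L}$ around the boundary divisors are obtained from (4.1) by substituting $(\tilde a,\tilde b)$ for $(k,l)$ and applying $e(\cdot)$. None of them is $1$ in $F$, so $M\otimes F=R^{p-1}z_!\tilde{\mathcal L}\otimes F$. Embed $F$ in $\mathbb C$ as an abstract field. Then (2.1) and Levelt's theorem give $M\otimes F\cong L\otimes F$. By Lemma 2.2 and Proposition 2.3, it suffices to find the kind of $M$ at each resonant pair $(i,j)$.

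Localize at $\delta=\delta_{ij}$. The monodromy around $D_{ij}$, minus $1$, is a unit times $\delta$. For every other boundary divisor it is a unit. Thus the localization of $M$ is
$$M_!=H^{p-1}_c(U_z,\tilde{\mathcal L}_{(\delta)})\ \text{ if }D_{ij}\subset D_\infty,\qquad M_*=H^{p-1}(U_z,\tilde{\mathcal L}_{(\delta)})\ \text{ if }D_{ij}\subset D_0.$$
Applying Part 1 to both $f$ and $1/f$, we see that both modules are free and that the cohomology in other degrees vanishes.

Let $D^\circ$ be the fibre of $D_{ij}$ with the other boundary divisors removed. The restriction to $D^\circ$ of the $*$-extension is $(\tilde{\mathcal L}_{(\delta)}/\delta)[-1]$. Hence there is an exact sequence
$$0\to M_!\to M_*\to Q\to0,\qquad Q=H_c^{p-2}(D^\circ,\tilde{\mathcal L}_{(\delta)}/\delta).$$

Suppose $i\ne j$. Then $D^\circ=(\mathbb P^1\setminus\{0,1,\infty\})^{p-2}$, with coordinates $x_s$, $s\neq i,j$. The local system on it is $z^{\tilde b_j}$ times one independent of $z$. So $Q$ has rank one and $g=h$ on $Q$. By Lemma 2.1, the pair $(M_*,M_!)$ is proportional to $(L,L')$. Therefore $M$ is of the second kind exactly when $D_{ij}\subset D_\infty$, that is, when $l_j<k_i$.

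Suppose $i=j$. By (2.1), $Q$ is the irreducible hypergeometric local system of rank $p-1$ with the remaining parameters, so $g\ne h$ on $Q$. By Lemma 2.1, the pair $(M_*,M_!)$ is proportional to $(L',\delta L)$. Therefore $M$ is of the second kind exactly when $D_{ii}\subset D_0$, that is, when $k_i>l_i$.

In both cases (4.2) shows that $M$ and $\tilde V$ are of the same kind. This proves Theorem 4.1. ∎

## 5. Regulator Formula

### 5.1. Setting

Let $\psi=(a,b)$ be a disjoint character, with factors $\psi_i=(a_i,b_i)$. Put
$$I=\{i: a_i\equiv0\text{ or }b_i\equiv0\},\qquad m=m(\psi)=|I|.$$

If $i\notin I$, all three local monodromies of $\psi_i$ are nontrivial, and $H^1(C^\circ)^{\psi_i}=H^1(C)^{\psi_i}$.

If $i\in I$, let $w_i\in\mathcal O(C^\circ)^\times\otimes E$ be the $\psi_i$-component of
$$1-v\quad(\text{if }b_i\equiv0),\qquad u-e(\tfrac1{2N})v\quad(\text{if }a_i\equiv0).$$
Modulo constants, the $N$ translates of the first unit are independent. The only relation among the $N$ translates of the second is that their product is constant. Hence $d\log w_i$ spans $H^1(C^\circ)^{\psi_i}$.

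Let $\Gamma\subset Y\times C^{r-m}$ be the graph of the projection to the factors $i\notin I$. The $\psi$-component of $\{w_i\}_{i\in I}\cup[\Gamma]$ lies in $H_{\mathcal M}^{2r-m}(Y\times C^{r-m},E(r))$. By Proposition 3.1 it extends uniquely to $\bar X\times C^{r-m}$. We obtain
$$\xi_\psi\in CH^r(X\times C^{r-m},m)\otimes E.$$

Put $J'_\psi=\bigotimes_{i\notin I}H^1(C)^{\bar\psi_i}$. By the Künneth decomposition of the diagonal of $C$, the cycle class of $\xi_\psi$ generates $J_\psi\otimes J'_\psi(r)$. We use it to identify $J'_\psi(r)$ with $J_\psi^\vee$.

Give $V=V(a,b)$ the Hodge structure of Proposition 3.2. The groups $H^r(Y,Y_z)^\psi$ form a VMHS $\mathcal E_\psi$ on $S$, with an exact sequence
$$0\to V\to\mathcal E_\psi\to J_\psi\to0.\tag{5.1}$$

Choose $\alpha_i\equiv-a_i$ and $\beta_i\equiv-b_i$ with $0\le\beta_i<1$ and $\beta_i<\alpha_i<\beta_i+1$, and put
$$\Omega=\bigwedge_i x_i^{\beta_i-1}(1-x_i)^{\alpha_i-\beta_i-1}dx_i.$$
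Each factor has a nonzero beta period or a nonzero residue, so $\Omega$ spans $J_\psi\otimes\mathbb C$. Being of top degree, it also defines a section of $\mathcal E_\psi\otimes\mathcal O$.

### 5.2. Theorem on regulators

**Theorem 5.1 (Regulator formula).**

1. *The regulator of $\xi_\psi$ is, up to sign, the extension $\mathcal E_\psi\otimes J_\psi^\vee$. Its underlying extension of local systems does not split.*
2. *The periods of $\Omega$ on $\mathcal E_\psi$ are precisely the solutions of the reducible hypergeometric operator $P_{\alpha-1,\beta}\circ\theta$ of order $r+1$. They are spanned by the analytic continuations of*
$$\mathcal R(z)=\int_{\substack{0<x_i<1\\ x_1\cdots x_r>z}}\Omega\ =\ \prod_i\Gamma(\alpha_i-\beta_i)\cdot G^{r+1,0}_{r+1,r+1}\!\left(z\ \middle|\ {\alpha_1,\dots,\alpha_r,1\atop\beta_1,\dots,\beta_r,0}\right),$$
*where $G$ is Meijer's function. If $0,\beta_1,\dots,\beta_r$ are distinct, then*
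$$\mathcal R(z)=\prod_i\frac{\Gamma(\beta_i)\Gamma(\alpha_i-\beta_i)}{\Gamma(\alpha_i)}-\sum_j\frac{c_j}{\beta_j}z^{\beta_j}\,{}_{r+1}F_r\!\left({\beta_j,\ (1+\beta_j-\alpha_i)_i\atop1+\beta_j,\ (1+\beta_j-\beta_i)_{i\ne j}};z\right),$$
$$c_j=\prod_i\frac{\Gamma(\alpha_i-\beta_i)}{\Gamma(\alpha_i-\beta_j)}\prod_{i\ne j}\Gamma(\beta_i-\beta_j).$$

### 5.3. Proof of the regulator formula

(1) The class of $\xi_\psi$ on a fibre is monodromy invariant. It vanishes because $V$ has no invariants. So $\xi_\psi$ has a regulator in $\mathrm{NF}(S,V\otimes J_\psi^\vee)$. Its topological invariant is the inclusion $J_\psi\hookrightarrow H^1(S,V)$ of Proposition 3.2.

The complex with fibres $R\Gamma(Y,Y_z)[1]$ is the cone of the natural map from the constant complex $R\Gamma(Y)$ to $Rz_*\mathbb Q_Y$. Hence the topological invariant of (5.1) is the same inclusion, up to sign. It is nonzero, and (1.1) gives the assertion.

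(2) For $0<z<1$, lift the domain of integration to $C^r$ by taking $u_i,v_i\geq0$. Its boundary lies in the fibre over $z$ and in the divisors $v_i=0$. The form $\Omega$ is regular along these divisors. As in Proposition 3.1, adding them does not change the $\psi$-part, and the boundary components in them have zero projection. Thus the domain defines an element $\Delta$ of $\mathcal E_\psi^\vee$.

By Fubini's theorem,
$$\int_0^1\mathcal R(z)z^{s-1}dz=\frac1s\prod_i\frac{\Gamma(\beta_i+s)\Gamma(\alpha_i-\beta_i)}{\Gamma(\alpha_i+s)}\qquad(\operatorname{Re}s>0).$$
Mellin inversion gives Meijer's function, which is annihilated by $P_{\alpha-1,\beta}\circ\theta$. The residues at $s=0$ and $s=-\beta_j-n$ give the series.

By (1), the only proper nonzero sub-local system of $\mathcal E_\psi^\vee$ is $J_\psi^\vee$. Integration of $\Omega$ is nonzero on it, and so is injective on $\mathcal E_\psi^\vee$. Since $\mathcal R$ is not constant, $\Delta\notin J_\psi^\vee$, and $\Delta$ generates $\mathcal E_\psi^\vee$ under monodromy. The continuations of $\mathcal R$ therefore span a space of dimension $r+1$, which must be the whole solution space. ∎

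By (1), the regulator of $\xi_\psi$ is nonzero on all but countably many fibres. As $\xi_\psi$ is defined over $\bar{\mathbb Q}$, its restriction to every transcendental fibre is nonzero.

### 5.4. Question of Golyshev

**Theorem 5.2.** *Let $a,b\in\mathbb Q^p$, and let $\mathcal E$ be a non-split subquotient of $V(a,b)$ of length two. After dualizing if necessary, the quotient of $\mathcal E$ is a Kummer sheaf $z^q$. Moreover one of the following holds.*

1. *The subobject is also a Kummer sheaf. Then the class of $\mathcal E$ comes from $H^1_{\mathcal M}(S_N,\mathbb Q(1))\otimes\mathbb C$, where $S_N\to S$ is a covering $z=t^N$.*
2. *The subobject is $V(a',b')$, with $(a',b')$ disjoint. Then $\mathcal E\otimes z^{-q}$ is the local system of the regulator of $\xi_\psi$ for $\psi=(a'-q,b'-q)$. Every VMHS over $E$ on this local system is the tensor product of $\mathcal E_\psi$ and a constant Hodge structure of rank one.*

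*Proof.* The dual of $V(a,b)$ is $V(-a-1,-b)$, so the first assertion follows from Lemma 2.4. In case (1), the class lies in $H^1(S_N,\mathbb C)$ for suitable $N$. This group is spanned by $d\log t$ and the $d\log(1-\zeta t)$, $\zeta\in\mu_N$.

In case (2), twist by $z^{-q}$ and call the subobject $V$. The local monodromy $g_1$ at $1$ satisfies $\operatorname{rank}(g_1-1)\le1$ on $\mathcal E$, with equality on $V$. So $(g_1-1)\mathcal E=(g_1-1)V$. The extension class is therefore trivial near $1$, and it lies in the line $H^1(\mathbb G_m,j_*V)$. Being nonzero, it is proportional to the class of (5.1).

Now take any VMHS over $E$ on this local system. Its weight-graded pieces are semisimple, so they are $V$ and the constant quotient. By the theorem of the fixed part, the structure on $V$ is ours tensored with a constant Hodge structure of rank one. Undo this twist. The topological invariant is then an isomorphism of Hodge structures from the quotient onto $J_\psi$. By (1.1), the variation is $\mathcal E_\psi$. ∎

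In case (2), the cycle has type $K_m$ with
$$m=\bigl|\#\{i:a_i\equiv q\}-\#\{j:b_j\equiv q\}\bigr|,$$
the parameters being those of the dual if we dualized. The situation of [AO] has $r=2$ and $m=1$.

By the Riemann–Hilbert correspondence, the periods in Theorem 5.1 are obtained from solutions of $P_{a,b}$, or of its adjoint, by applying a differential operator with rational coefficients and multiplying by a power of $z$. Theorems 4.1, 5.1 and 5.2 thus answer the three parts of the question.

## 6. Beilinson's Hodge Conjecture

### 6.1. Setting

Let $\mathcal H=\mathbf eR^{r-1}z_*\mathbb Q_X$. It is the sum of all irreducible hypergeometric variations of rank $r$ and level $N$. Together with $V(a,b)$ it contains all twists $V(a+q,b+q)$, $q\in\frac1N\mathbb Z$. As $N$ varies, its normal functions therefore include those of $V(a,b)$ on all Kummer covers of $S$.

Let $W$ be a smooth projective complex variety, and put
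$$\mathbb V=\mathcal H\otimes H^k(W,\mathbb Q(n)),\qquad m=2n-r-k\ge0.$$
The weight of $\mathbb V$ is $-m-1$. For a dense Zariski open subset $S'\subset S$, let $\mathrm{NF}_0\subset\mathrm{NF}(S',\mathbb V)$ be the subgroup of normal functions whose topological invariant has zero residue at every point of $\mathbb G_m\setminus S'$.

Since $\mathcal H$ has no invariants, there is a regulator map
$$\mathrm{reg}:\mathbf e\,CH^n(X\times W,m)\to\mathrm{NF}(S',\mathbb V).$$
Beilinson's Hodge conjecture concerns its surjectivity after restricting $X$ to $S'$.

### 6.2. Theorem on normal functions

**Theorem 6.1.** *If $m\le r$, assume the Hodge conjecture for $C^{r-m}\times W$. Then the image of $\mathrm{reg}$ contains $\mathrm{NF}_0$. If $m\ne1,2$, then $\mathrm{NF}_0=\mathrm{NF}(S',\mathbb V)$, and $\mathrm{reg}$ is surjective.*

The theorem of [O] states that every rational Hodge class on a complex abelian variety with complex multiplication is algebraic. The proof below needs only the Hodge classes in $H^1(C)^{\otimes(r-m)}\otimes H^k(W)$, and the Jacobian of $C$ has complex multiplication. So by [O], the conclusion holds whenever $W$ is a point, a CM abelian variety, or a product of Fermat curves. If $r-m+\dim W\le3$, the Lefschetz theorems suffice.

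*Proof.* The residue at a point of $\mathbb G_m$ is a Hodge class in the $(-1)$-twist of the local monodromy coinvariants of the limit of $\mathbb V$. All Jordan blocks have size at most two, so this space has weights $1-m$ and $2-m$. Hence the residue vanishes if $m\ne1,2$.

By (1.1) and Proposition 3.2, $\mathrm{NF}_0$ is the space of Hodge classes in
$$H^1(\mathbb G_m,j_*\mathbb V)=\mathbf eH^r(Y)\otimes H^k(W)(n).\tag{6.1}$$
By §5.1, the factors of $\mathbf eH^r(Y)$ lie in the sub-Hodge structure $H^1(C)\oplus d\log(\mathcal O(C^\circ)^\times\otimes\mathbb Q)$ of $H^1(C^\circ)$. The second summand is a sum of copies of $\mathbb Q(-1)$.

For reasons of weight, a Hodge class in (6.1) involves exactly $m$ such logarithmic factors. In particular it is zero if $m>r$. Otherwise it is a sum of terms
$$d\log y_1\wedge\dots\wedge d\log y_m\wedge\gamma.$$
Here the $y_i$ are units on $m$ of the factors of $Y$, and $\gamma$ is a Hodge class in $H^1(C)^{\otimes(r-m)}\otimes H^k(W)$.

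By assumption $\gamma$ is the class of a cycle $Z$ on $C^{r-m}\times W$. By Proposition 3.1, the class $\mathbf e(\{y_1,\dots,y_m\}\cup Z)$ extends from $Y\times W$ to $\bar X\times W$. The sum of these classes has the given topological invariant. By (1.1), its regulator is the given normal function. ∎

### 6.3. Complement: ranks in the Kummer tower

Put $((x))=\{x\}-\frac12$ for $x\notin\mathbb Z$, and $((x))=0$ for $x\in\mathbb Z$. For a disjoint character $\psi=(a,b)$ and $\sigma\in(\mathbb Z/N)^\times$, define
$$\tau_\psi(\sigma)=\sum_i\Bigl(((\sigma a_i))-((\sigma b_i))-((\sigma a_i-\sigma b_i))\Bigr).$$
For $i\notin I$, the $i$-th factor of $\Omega$ is holomorphic on $C$ exactly when $\alpha_i<1$. The terms with $i\in I$ vanish. It follows that $J_{\sigma\psi}$ has weight $r+m(\psi)$ and Hodge type $(s,s')$ with $s-s'=-2\tau_\psi(\sigma)$. Then (6.1) gives the following.

**Corollary 6.2.** *If $W$ is a point, then $\dim_{\mathbb Q}\mathrm{NF}_0$ is the number of disjoint characters $\psi$ with $m(\psi)=2n-r$ and $\tau_\psi=0$ identically.*

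Thus the auxiliary factor $C^{r-m}$ in Theorem 5.1 cannot be omitted in general. The extension $\mathcal E_\psi$ comes from a normal function with values in a Tate twist of $\mathcal H$ exactly when $\tau_\psi=0$.

**Proposition 6.3.** *Fix a disjoint pair $(a,b)$ and a variety $W$. For $q\in\mathbb Q/\mathbb Z$, let $J(q)$ be the rational Hodge structure formed by the conjugates of $J_{(a+q,b+q)}$. For all but finitely many $q$, the space $J(q)\otimes H^k(W)(n)$ has no nonzero Hodge class.*

*Consequently, for the sum of the conjugates of $V(a,b)$ tensored with $H^k(W)(n)$, the groups $\mathrm{NF}_0$ on the Kummer covers of $S$ stabilize at a finite level.*

*Proof.* Let $N_0$ be a common denominator of $a$ and $b$. Let $d$ be the order of $q$, take $N=\operatorname{lcm}(N_0,d)$, and put $\psi=(a+q,b+q)$.

The Hodge structure $J(q)$ is a power of a simple one, whose dimension is the index of the stabilizer of $\tau_\psi$ in $(\mathbb Z/N)^\times$. If there is a nonzero Hodge class, this index is at most $\dim H^k(W)$. Let $\Gamma_q$ be the subgroup of the stabilizer where $\sigma\equiv1\pmod{N_0}$. Its image $\bar\Gamma_q$ in $(\mathbb Z/d)^\times$ has index bounded independently of $q$.

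For $\sigma\in\Gamma_q$ we have $\tau_\psi(\sigma)=\phi(\sigma q)+\text{const}$, where
$$\phi(x)=\sum_i\Bigl(((a_i+x))-((b_i+x))\Bigr).$$
Hence $\phi$ is constant on the set $\bar\Gamma_q\cdot q$. Since $(a,b)$ is disjoint, $\phi$ is a step function taking different values on two open intervals.

For a fixed integer $\nu\neq0$, the sum $\sum_{\sigma\in\bar\Gamma_q}e(\nu\sigma q)$ is an average of Gauss sums modulo $d$. Its absolute value is therefore at most $\sqrt{|\nu|d}$, which is $o(\varphi(d))$. By Weyl's criterion, the sets $\bar\Gamma_q\cdot q$ become equidistributed in $\mathbb R/\mathbb Z$ as $d\to\infty$. For large $d$ they meet both intervals, a contradiction. So $d$ is bounded.

The last assertion follows from (6.1). ∎
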